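# A short proof of dynamical Mordell–Lang for radially ramified skew products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishra recently proved the dynamical Mordell–Lang conjecture for skew products $(u,z)\mapsto(T(u),\rho(u,z)M(u)z)$ over an affine-linear base, assuming that an iterate sends the vertical critical locus into the zero section. We give a short elementary proof of the full theorem. Besides basic algebra, it quotes only the two facts behind the classical Skolem–Mahler–Lech theorem: the Lech–Cassels embedding theorem and Strassmann's theorem. In a separate final section, using Laurent's theorem on tori, we show that the hypothesis on the critical locus can be dropped.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let $\mathbb N=\{0,1,2,\dots\}$. Call a subset of $\mathbb N$ *eventually periodic* if it is a finite union of arithmetic progressions, singletons allowed. This property is preserved by finite unions, finite intersections and changes in finitely many elements. A polynomial map $F:\mathbb A^s\to\mathbb A^s$ *satisfies DML* (the dynamical Mordell–Lang conjecture [GT]) if $\{n:F^n(x)\in V\}$ is eventually periodic for every $x\in k^s$ and every closed $V\subseteq\mathbb A^s$.

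Fix $m\ge0$, $r\ge1$ and $d\ge2$. We study the maps of $\mathbb A^m\times\mathbb A^r$ given by

$$F(u,z)=\bigl(T(u),\ \rho(u,z)M(u)z\bigr),\tag{1}$$

where $M\in\mathrm{GL}_r(k[u])$ and $\rho\in(z_1,\dots,z_r)^{d-1}k[u,z]$.

**Theorem 1** (Mishra [M, Theorem 1.3]). *Let $T$ be affine-linear, with stable image $S=T^N(\mathbb A^m)=T^{N+1}(\mathbb A^m)$. Let $Z=S\times\{0\}$, and let $C\subseteq S\times\mathbb A^r$ be the zero set of $\det D_z\bigl(\rho(u,z)M(u)z\bigr)$. If $F^\ell(C)\subseteq Z$ set-theoretically for some $\ell\ge1$, then $F$ satisfies DML.*

The hypothesis $F^\ell(C)\subseteq Z$ is called *critical absorption*.

### Previous work

DML was proved by Bell for automorphisms of affine varieties [B], by Bell, Ghioca and Tucker for étale maps [BGT], and by Xie for polynomial maps of the plane (see [X]). Ghioca and Xie treated classes of skew-linear maps [GX]. Comparisons of growth rates give further ramified cases in [XY, XYZ, YZ].

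The only earlier proof of Theorem 1 that I know is Mishra's. It blows up $Z$ and spreads out the resulting line-bundle dynamics. Using a finite étale model, a weighted Gauss valuation and henselian lifting, it constructs a place with finite residue field that satisfies a Liouville-type inequality. This place need not be discrete, so the proof then develops analytic coordinates and orbit interpolation over non-Noetherian valuation rings. These steps occupy Sections 2–6 of [M].

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. We write the orbit as $(u_n,t_nw_n)$ over a finitely generated ring $R$, where $(u_n,w_n)$ is an orbit of an automorphism and $t_n^2$ divides $t_{n+1}$. Then we ask whether the scalars $t_n$ are **units of $R$**.

- If they all are, critical absorption makes the Jacobian of $F$ a unit along the orbit. The usual $p$-adic argument then applies to $F$.
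- If one is not, then $t_n$ soon becomes too divisible to be a nonzero root of a nonzero polynomial with small coefficients. This reduces the problem, algebraically, to the automorphism.

In [M] the case distinction is made at a place chosen in advance, and that one place must support both the Liouville inequality and the interpolation. Making the distinction in $R$ separates these tasks. Interpolation takes place in an ordinary $\mathbb Z_p$, and the Liouville inequality comes from unique factorization in $\mathbb Z[y_1,\dots,y_h]$. The special place, the analysis over it, the blow-up and the line-bundle models are no longer needed. We also do not quote the étale case of DML.

Three ideas are retained from [M]: separating radius from direction, examining the term of lowest radial degree, and estimating a norm as a determinant.

The same case distinction gives a stronger theorem, which to my knowledge is new.

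**Theorem 2.** *The map (1) satisfies DML, with no hypothesis on its critical locus, if either*

*(a) $T$ is affine-linear, or*

*(b) $T$ is an étale polynomial map and $\deg(T^q)<d^q$ for some $q\ge1$.*

This removes critical absorption from both Theorem 1.3 and Corollary 6.4 of [M]. It is proved in Section 4, on which the proof of Theorem 1 does not depend.

### The two quoted facts

**Embedding theorem** (Lech [Le], Cassels [C]). *A finitely generated subring of a field of characteristic zero embeds in $\mathbb Z_p$ for infinitely many primes $p$.*

A power series over $\mathbb Z_p$ is *restricted* if its coefficients tend to $0$.

**Strassmann's theorem** [S]. *A nonzero restricted power series in one variable has finitely many zeros in $\mathbb Z_p$.*

## 2. Two lemmas

### Orbits with unit Jacobian

Call a sequence $(a_n)$ in $\mathbb Z_p$ *piecewise analytic* if there is $b\ge1$ such that, for every large $n$, the function $j\mapsto a_{n+bj}$ on $\mathbb N$ is given by a restricted power series. By Strassmann's theorem, the zero set of such a sequence is eventually periodic.

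The first lemma is the standard argument of [B, BGT]. We include Poonen's short proof of the interpolation step [P].

**Lemma 3.** *Let $R\subset k$ be a finitely generated ring. Let $f\in R[X_1,\dots,X_s]^s$, $P\in R[X_1,\dots,X_s]$, $x_0\in R^s$ and $x_n=f^n(x_0)$. Suppose that $\det Df(x_n)\in R^\times$ for all $n$. Then $P(x_n)$ is piecewise analytic under every embedding $R\hookrightarrow\mathbb Z_p$ with $p$ odd. In particular, $\{n:P(x_n)=0\}$ is eventually periodic.*

*Proof.* The orbit is eventually periodic modulo $p^2$, so there is $b\geq 1$ with $x_{n+b}\equiv x_n\pmod{p^2}$ for all large $n$. Fix such an $n$. By Taylor expansion, the polynomial map

$$g(X)=p^{-1}\bigl(f^b(x_n+pX)-x_n\bigr)$$

has coefficients in $\mathbb Z_p$, and $g(X)\equiv Df^b(x_n)X\pmod p$ coefficientwise. The matrix $Df^b(x_n)$ is invertible modulo $p$ by the chain rule. Hence $g^c(X)\equiv X\pmod p$ for $c=|\mathrm{GL}_s(\mathbb F_p)|$.

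The $\mathbb Z_p$-linear operator $\Delta Q=Q\circ g^c-Q$ therefore sends $\mathbb Z_p[X]$ into $p\mathbb Z_p[X]$. For $Q(X)=P(x_n+pX)$ and $j\in\mathbb N$,

$$P(x_{n+bcj})=\bigl((1+\Delta)^jQ\bigr)(0)=\sum_{i\ge0}\frac{(\Delta^iQ)(0)}{i!}\,j(j-1)\cdots(j-i+1).$$

The $i$th fraction has valuation at least $i-v_p(i!)\ge i/2$. So the right side is a restricted power series in $j$. The last assertion follows from the two quoted facts. ∎

### Small elements are not very divisible

Let $\Sigma\subset k$ be a finite set containing $\pm1$, and let $R=\mathbb Z[\Sigma]$. For $a\in R$, let $\operatorname{size}(a)$ be the least integer $L\ge1$ such that $a$ is a sum of at most $2^L$ terms, each a product of $L$ elements of $\Sigma$. Since products can be padded with $1$'s,

$$\begin{aligned}\operatorname{size}(ab)&\le\operatorname{size}(a)+\operatorname{size}(b),\\ \operatorname{size}(a+b)&\le1+\max\{\operatorname{size}(a),\operatorname{size}(b)\}.\end{aligned}\tag{2}$$

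The size of a tuple is the largest size of an entry. For a fixed nonzero polynomial $Q$ over $R$ and a varying tuple $\xi$, (2) gives

$$\operatorname{size}Q(\xi)\le\deg Q\cdot\operatorname{size}(\xi)+O(1).\tag{3}$$

**Lemma 4.** *Every finite set $\Sigma_0\subset k$ lies in a finite set $\Sigma\subset k$ containing $\pm1$ such that $R=\mathbb Z[\Sigma]$ has the following property. For each nonzero non-unit $\tau\in R$ there is a constant $c_\tau$ such that*

$$0\ne a\in\tau^eR\quad\Longrightarrow\quad e\le c_\tau\operatorname{size}(a).$$

*Proof.* Let $y=(y_1,\dots,y_h)$ be a transcendence basis, possibly empty, of $K=\mathbb Q(\Sigma_0)$. Fix a basis of $K$ over $\mathbb Q(y)$, with $\kappa$ elements. Let $[a]$ be the matrix of multiplication by $a\in K$, and put $\operatorname{Nm}(a)=\det[a]$. Choose $0\ne\delta\in\mathbb Z[y]$ such that $\delta[\sigma]$ has entries in $\mathbb Z[y]$ for all $\sigma\in\Sigma_0$. The same then holds for all $\sigma$ in

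$$\Sigma=\Sigma_0\cup\{\pm1,\ y_1,\dots,y_h,\ 1/\delta\}.$$

Thus $R=\mathbb Z[\Sigma]$ contains the unique factorization domain $A=\mathbb Z[y,1/\delta]$, and $[a]$ has entries in $A$ for every $a\in R$.

By Cayley–Hamilton, $\tau$ divides $\operatorname{Nm}(\tau)$ in $R$, so $\operatorname{Nm}(\tau)$ is not a unit of $A$. It is therefore divisible in $A$ by a prime element $\pi$ of $\mathbb Z[y]$ with $\pi\nmid\delta$.

For a polynomial or a matrix over $\mathbb Z[y]$, let $\|\cdot\|$ be the sum of the absolute values of all its coefficients. This norm is subadditive and submultiplicative, and $\|\det B\|\le\|B\|^\kappa$ for a $\kappa\times\kappa$ matrix $B$. Let $c\ge1$ bound the degrees and norms of the matrices $\delta[\sigma]$, $\sigma\in\Sigma$.

Let $a\ne0$ have size $L$. Then $\delta^L[a]$ is a sum of at most $2^L$ products of $L$ of these matrices. Its determinant $E=\delta^{\kappa L}\operatorname{Nm}(a)$ is therefore a nonzero element of $\mathbb Z[y]$ with

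$$\deg E\le\kappa cL,\qquad\|E\|\le(2c)^{\kappa L}.$$

If $a\in\tau^eR$, then $\pi^e$ divides $E$ in $A$, and hence in $\mathbb Z[y]$ because $\pi\nmid\delta$. If $\pi$ is nonconstant, this gives $e\le\deg E$. Otherwise $|\pi|$ is a prime number, and $2^e\le\|E\|$. In both cases $e=O(L)$. ∎

## 3. Proof of Theorem 1

**Setup.** After $N$ steps every orbit lies in $S\times\mathbb A^r$. The affine-linear map $T|_S$ is surjective, hence invertible. Discarding these steps and choosing affine coordinates on $S$, we may assume that $S=\mathbb A^m$ and that $T$ is invertible. The restricted $\rho$ may be zero, which is harmless.

Since $V$ is cut out by finitely many polynomials, it suffices to fix $P\in k[u,z]$ and an orbit $x_n=F^n(x_0)$, and to show that

$$\mathcal N=\{n:P(x_n)=0\}$$

is eventually periodic. Write $x_0=(u_0,t_0w_0)$, where $t_0\in k$ and some coordinate of $w_0\in k^r$ equals $1$. Define

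$$G(u,w)=\bigl(T(u),M(u)w\bigr).$$

Its Jacobian determinant is the nonzero constant $\gamma=\det DT\cdot\det M$.

The matrix $DF$ is block triangular, so $J=\det DF$ has zero set $C$. Let $H_1,\dots,H_r$ be the $z$-coordinates of $F^\ell$. They vanish on $C$, so the Nullstellensatz gives $\nu\ge1$ and $B_i\in k[u,z]$ with

$$H_i^\nu=JB_i\qquad(1\le i\le r).\tag{4}$$

Apply Lemma 4 to the set consisting of $1/\gamma$, $t_0$, the coordinates of $u_0$ and $w_0$, and the coefficients of $T,M,\rho,P,B_1,\dots,B_r$. We work in the resulting ring $R$. Put

$$(u_n,w_n)=G^n(u_0,w_0),\qquad t_{n+1}=t_n\,\rho(u_n,t_nw_n).$$

By induction, $x_n=(u_n,t_nw_n)$. Since $\rho(u,0)=0$,

$$t_{n+1}\in t_n^2R.\tag{5}$$

Write $P=\sum_jP_j$, with $P_j$ homogeneous of degree $j$ in $z$. Then

$$P(x_n)=\sum_ja_{j,n}\,t_n^j,\qquad\text{where }a_{j,n}=P_j(u_n,w_n).\tag{6}$$

By Lemma 3 applied to $G$, each set $\mathcal N_j=\{n:a_{j,n}=0\}$ is eventually periodic.

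**Case 1: some $t_n$ is zero.** All later $t_n$ then vanish. By (6), $\mathcal N$ agrees with $\mathcal N_0$ outside a finite set.

**Case 2: no $t_n$ is zero, and some $\tau=t_{n_0}$ is not a unit of $R$.** We show that $\mathcal N$ agrees with $\bigcap_j\mathcal N_j$ outside a finite set. By (6), it contains this intersection.

Since $T$ is affine-linear, (3) gives $\operatorname{size}(u_{n+1})\le\operatorname{size}(u_n)+O(1)$. So $u_n$ and $M(u_n)$ have size $O(n)$. By (2), $\operatorname{size}(w_{n+1})\le\operatorname{size}(w_n)+O(n)$. Hence $w_n$ and all the $a_{j,n}$ have size $O(n^2)$.

Suppose that $n\ge n_0$ lies in $\mathcal N$ but not in $\bigcap_j\mathcal N_j$. Let $j$ be least with $a_{j,n}\ne0$. Dividing (6) by $t_n^j$ and then using (5) gives

$$0\ne a_{j,n}\in t_nR\subseteq\tau^{2^{n-n_0}}R.$$

Lemma 4 yields $2^{n-n_0}\le c_\tau\operatorname{size}(a_{j,n})=O(n^2)$. This holds for only finitely many $n$.

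**Case 3: every $t_n$ is a unit of $R$.** We claim that every $J(x_n)$ is a unit. Suppose that $J(x_n)$ lies in a maximal ideal $\mathfrak m$. Evaluating (4) at $x_n$ gives $t_{n+\ell}w_{n+\ell}\equiv0\pmod{\mathfrak m}$. But

$$t_{n+\ell}w_{n+\ell}=t_{n+\ell}\,M(u_{n+\ell-1})\cdots M(u_0)\,w_0,$$

where $t_{n+\ell}$ is a unit, the matrices lie in $\mathrm{GL}_r(R)$, and $w_0$ has a coordinate equal to $1$. This is a contradiction. So Lemma 3 applies to $F$ itself, and $\mathcal N$ is eventually periodic.

This proves Theorem 1. ∎

## 4. Critical absorption is unnecessary

Critical absorption was used only in Case 3. To avoid it we quote two further results, the second of which rests on the subspace theorem.

- **Roquette [R].** The unit group of a finitely generated subring of $k$ is finitely generated.
- **Laurent [La].** Let $W$ be an irreducible closed subvariety of a torus $\mathbb G_m^s$ over $k$. If a finitely generated subgroup of $(k^\times)^s$ meets $W$ in a Zariski-dense subset of $W$, then $W$ is a translate of a subtorus.

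Step 2 below follows an idea of Bell, Chen and Hossain [BCH], who showed that dynamical sequences lying in a finitely generated multiplicative group satisfy multiplicative recurrences.

*Proof of Theorem 2.* In (a), reduce to invertible $T$ as before. In both (a) and (b), $\det DT$ is then a nonzero constant. Use the setup of Section 3, omitting (4) and the $B_i$. Case 1 is unchanged, and so is Case 2 under (a).

For Case 2 under (b), choose $1<\lambda<d$ with $\deg(T^q)<\lambda^q$. By (3),

$$\operatorname{size}(u_{n+q})\le\deg(T^q)\operatorname{size}(u_n)+O(1).$$

So $u_n$ has size $O(\lambda^n)$, and by (2) and (3) so do $w_n$ and the $a_{j,n}$. The hypothesis on $\rho$ improves (5) to $t_{n+1}\in t_n^dR$. The last inequality of Case 2 becomes $d^{n-n_0}=O(\lambda^n)$, which again bounds $n$.

It remains to treat the case in which every $t_n$ lies in $R^\times$. The points $\xi_n=(u_n,w_n,t_n)$ form an orbit of the polynomial map

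$$\Phi(u,w,t)=\bigl(G(u,w),\ t\rho(u,tw)\bigr),$$

which is defined over $R$.

*Step 1: a progression with irreducible closure.* By Noetherianity, choose $a\ge0$ and $b\ge1$ such that the Zariski closure $X$ of $\{\xi_{a+bj}:j\in\mathbb N\}$ is minimal among all such closures. By minimality, $\Phi^b(X)$ is dense in $X$. So $Y\mapsto\overline{\Phi^b(Y)}$ permutes the irreducible components of $X$, and some $\Phi^{bc}$ with $c\geq1$ maps each component into itself. A component containing $\xi_a$ then contains every $\xi_{a+bcj}$, and so equals $X$ by minimality. Thus $X$ is irreducible.

*Step 2: a multiplicative recurrence.* Put $\tau_j=t_{a+bj}$ and $s=\dim X$. The point $(\tau_j,\dots,\tau_{j+s})\in(R^\times)^{s+1}$ is the image of $\xi_{a+bj}$ under a fixed polynomial map. The closure $W$ of these points in $\mathbb G_m^{s+1}$ is therefore irreducible of dimension at most $s$. By the theorems of Roquette and Laurent, $W$ is a translate of a proper subtorus.

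Hence some nontrivial Laurent monomial in $\tau_j,\dots,\tau_{j+s}$ is independent of $j$. Divide its value at $j+1$ by its value at $j$. After increasing $a$ by a multiple of $b$ if necessary, we obtain

$$\tau_j^{e_0}\tau_{j+1}^{e_1}\cdots\tau_{j+h}^{e_h}=1\qquad(j\in\mathbb N),\tag{7}$$

with fixed integers $e_i$, where $h\ge1$ and $e_0e_h\ne0$.

*Step 3: interpolation.* Embed $R$ in $\mathbb Z_p$ with $p\nmid2e_0e_h$. The piecewise analytic sequences form a $\mathbb Z_p$-algebra, as one sees by passing to a common multiple of the periods. This algebra contains the eventually periodic sequences.

Write uniquely $\tau_j=\omega_j\exp(p\theta_j)$, with $\omega_j^{p-1}=1$ and $\theta_j\in\mathbb Z_p$. The sequence $\omega_j$ is eventually periodic, because $\omega_j$ depends only on $\xi_{a+bj}$ modulo $p$.

By (7), $\sum_ie_i\theta_{j+i}=0$. So the vectors $(\theta_j,\dots,\theta_{j+h-1})$ form an orbit of a companion matrix in $\mathrm{GL}_h(\mathbb Z_p)$. The proof of Lemma 3 applies to any polynomial orbit over $\mathbb Z_p$ with unit Jacobian, so $\theta_j$ is piecewise analytic. Since $\exp(pY)$ is a restricted series over $\mathbb Z_p$, the sequence $\tau_j$ is piecewise analytic too.

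The coordinates of $(u_{a+bj},w_{a+bj})$ are piecewise analytic in $j$, by Lemma 3 applied to $G^b$. Therefore, for each $0\le i<b$, the sequence

$$P(x_{a+i+bj})=(P\circ F^i)\bigl(u_{a+bj},\ \tau_jw_{a+bj}\bigr)$$

is piecewise analytic in $j$. Its zero set is eventually periodic, and hence so is $\mathcal N$. ∎

**Example.** Theorem 2 applies to

$$F(u,x,y)=\bigl(u+1,\ (y+y^2)(x+uy),\ (y+y^2)y\bigr).$$

Theorem 1 does not. The critical plane $y=-2/3$ maps into $y=4/27$, and from then on $y$ remains a positive rational number.
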